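\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{definition}{Definition}

\title{A Short Proof of the Tube Characterization\\ of Harmonic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B.~Csik\'os and M.~Horv\'ath proved that a connected Riemannian manifold is locally harmonic exactly when the volume of a thin tube about a curve is determined by the radius and the length, and that it is enough to test this on geodesic segments. We give a short proof of the whole theorem. Both directions are read off from one identity, valid in every Riemannian manifold, which expresses the volume of a tube through the volume density function. The identity also gives a version of the theorem for each finite order of the Taylor expansion of the density.
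\end{abstract}

\section{Introduction}

A Riemannian manifold is locally harmonic, or briefly \emph{harmonic}, if its volume density in normal coordinates is a function of the distance from the center alone. The study of these spaces goes back to E.~T.~Copson and H.~S.~Ruse \cite{CR}. Flat spaces and rank one symmetric spaces are harmonic, and non-symmetric examples were found by E.~Damek and F.~Ricci \cite{DR}. Several equivalent definitions are discussed in \cite[Section 2.6]{BTV}.

A classical theorem of H.~Hotelling \cite{Hotelling} says that bending a curve in a Euclidean space or in a sphere leaves the volume of a thin tube about it unchanged. The same was proved for rank one symmetric spaces by A.~Gray and L.~Vanhecke \cite{GV}, and for all harmonic manifolds by B.~Csik\'os and M.~Horv\'ath \cite{CH1}. In \cite{CH2}, Csik\'os and Horv\'ath established the converse, with the hypothesis imposed only on tubes about geodesic segments.

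The two directions were proved by different methods. In \cite{CH1}, a computation with Jacobi fields reduces the problem to geodesics. A short tube is then compared with the union of two balls, to which a theorem of Z.~I.~Szab\'o \cite{Szabo} applies. In \cite{CH2}, the Taylor coefficients of the volume density are shown to be constant by induction. The induction step slides a half-ball along a geodesic and inverts a cosine transform. Most of the work goes into a preliminary estimate for the volume of the half-ball, which uses a tube formula of L.~Vanhecke and T.~J.~Willmore \cite{VW}, an approximate symmetry of the mean curvature of geodesic spheres, and integration over a Stiefel manifold. A shortcut through the theory of D'Atri spaces is described at the end of \cite[Section 5]{CH2}, but it needs the hypothesis for all curves. We know of no other proof.

The aim of this note is to prove the full theorem without these tools. We keep three ideas of \cite{CH2}: the sliding half-ball, the induction, and the cosine transform. We also use an abridged form of an argument of L.~Vanhecke, reproduced in \cite[Lemma 2]{CH2}. (On the sphere, a related derivation of Hotelling's formula, by counting upcrossings, was given by I.~Johnstone and D.~Siegmund \cite{JS}.) The simplification comes from two observations. First, a half-ball can be slid along the whole of an arbitrary curve in an arbitrary manifold. This gives an exact formula for the volume of the tube, from which Hotelling's theorem for harmonic manifolds is immediate. Second, each Taylor coefficient of the density enters the half-ball terms of this formula one order later than it enters the main term. The half-ball terms therefore cancel to the required order by the induction hypothesis alone, and the preliminary estimate is not needed.

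Section 2 states the theorem and the four classical facts that we quote. Section 3 contains the proof, which uses no result of \cite{CH1} or \cite{CH2}.

\section{Preliminaries}

Throughout, $(M,\langle\,,\rangle)$ is a smooth connected Riemannian manifold of dimension $n\geq 2$, not necessarily complete. We write $SM$ for its unit tangent bundle and $\gamma_{\bu}$ for the maximal geodesic with $\gamma_{\bu}'(0)=\bu$. A unit vector $\bu\in T_pM$ is the pole of the hemisphere
\[
S^+(\bu)=\{\bv\in T_pM\mid \|\bv\|=1,\ \langle\bu,\bv\rangle\geq 0\}.
\]
Orthogonal projection maps $S^+(\bu)$ onto the unit ball of $\bu^{\perp}$ with Jacobian $\langle\bu,\bv\rangle$. Hence, if $\omega_k$ stands for the volume of the unit ball of $\mathbb R^k$, then
\begin{equation}\label{eq:projection}
\int_{S^+(\bu)}\langle\bu,\bv\rangle\id\bv=\omega_{n-1}.
\end{equation}

By an \emph{arc} we mean a smooth injective regular curve defined on a compact interval. Arcs are always parameterized by arc length, as $\gamma\colon[0,l]\to M$.

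\begin{definition}
The \emph{tube} of radius $r$ about an arc $\gamma$ is the exponential image of the set of vectors normal to $\gamma$ and of length at most $r$. Here $r$ is taken so small that $\exp$ is defined and injective on this set. The volume of the tube is denoted by $V_\gamma(r)$.

The manifold has the \emph{tube property} if there is a function $F\colon[0,\infty)\to\mathbb R$ such that every arc $\gamma\colon[0,l]\to M$ satisfies
\begin{equation}\label{eq:tube_property}
V_\gamma(r)=F(r)\,l
\end{equation}
for all $r>0$ below some positive bound, which may depend on $\gamma$. If this is required only of geodesic arcs, we speak of the \emph{tube property for geodesics}.
\end{definition}

The \emph{volume density function} $\theta$ is defined on the domain of the exponential map: for $\bv\in T_pM$, the number $\theta(\bv)$ is the absolute value of the Jacobian of $\exp_p$ at $\bv$. As in \cite{CH2}, we use harmonicity in the standard form that $\theta(\bv)=\underline\theta(\|\bv\|)$ for some function $\underline\theta\colon[0,\infty)\to\mathbb R$; see \cite[Section 2.6]{BTV}.

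\begin{theorem}[Csik\'os and Horv\'ath {\cite[Theorem 3]{CH2}}]\label{thm:main}
For a connected Riemannian manifold $M$, each of the following conditions implies the other two:
\begin{itemize}
\item[\emph{(i)}] $M$ has the tube property;
\item[\emph{(ii)}] $M$ has the tube property for geodesics;
\item[\emph{(iii)}] $M$ is harmonic.
\end{itemize}
\end{theorem}

The function $\theta$ is smooth near the zero section of $TM$. By Taylor's formula, there are smooth functions $a_i\colon SM\to\mathbb R$ such that, for every $m$,
\begin{equation}\label{eq:Taylor}
\theta(r\bu)=\sum_{i=0}^{m}a_i(\bu)r^i+O(r^{m+1})\qquad (r\to 0),
\end{equation}
uniformly for $\bu$ in compact subsets of $SM$.

We shall quote the following classical facts, all of which are also used in \cite{CH2}.

\begin{itemize}
\item[(A)] \cite[Corollary 9.9]{Gray} The first coefficients are $a_0=1$, $a_1=0$, and $a_2(\bu)=-\Ric(\bu,\bu)/6$.

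\item[(B)] \cite[Lemma 6.12]{Besse} The density is the same from the two ends of a geodesic segment: for $\bu\in SM$, we have $\theta(r\bu)=\theta(-r\gamma_{\bu}'(r))$.

\item[(C)] \cite[Proposition 3.4.10]{Groemer} The cosine transform is injective on even functions: if $f$ is a continuous even function on the unit sphere $\mathbb S^{n-1}$, and $\int_{\mathbb S^{n-1}}|\langle\bu,\bv\rangle|f(\bv)\id\bv=0$ for all $\bu\in\mathbb S^{n-1}$, then $f=0$.

\item[(D)] \cite{DK} If the Ricci tensor is a constant multiple of the metric, then $M$ has a real analytic atlas in which the metric is real analytic. (For $n=2$ this is clear, as the curvature is then constant.)
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}

For a unit vector $\bu\in T_pM$ and for $r$ less than the injectivity radius at $p$, let
\begin{equation}\label{eq:half_ball}
b(\bu,r)=\int_0^r\int_{S^+(\bu)}\rho^{n-1}\theta(\rho\bv)\id\bv\id\rho .
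\end{equation}
This is the volume of the geodesic half-ball $\{\exp(\rho\bv)\mid 0\leq\rho\leq r,\ \bv\in S^+(\bu)\}$.

\begin{lemma}\label{le:tube}
For any arc $\gamma\colon[0,l]\to M$ in any Riemannian manifold, and all sufficiently small $r>0$,
\begin{equation}\label{eq:tube}
V_\gamma(r)=r^{n-1}\int_0^l\int_{S^+(\gamma'(t))}\langle\gamma'(t),\bv\rangle\,\theta(r\bv)\id\bv\id t
+b(\gamma'(0),r)-b(\gamma'(l),r).
\end{equation}
\end{lemma}

\begin{proof}
We slide a half-ball along $\gamma$. It gains volume through its round face, and it leaves the tube behind through its flat face.

Choose a smooth family of linear isometries $E_t\colon\mathbb R^n\to T_{\gamma(t)}M$ taking the first basis vector to $\gamma'(t)$, and put $\Phi_t(\bx)=\exp(E_t\bx)$. Let $H=\{\bx\in\mathbb R^n\mid \|\bx\|\leq r,\ x_1\geq 0\}$, and denote its flat face by $D$ and its round face by $\Sigma$. For small $r$, each $\Phi_t$ maps $H$ diffeomorphically onto a half-ball of volume $b(\gamma'(t),r)$. Let $X=\partial_t\Phi_t$ be the velocity of the motion, and let $N$ and $\ud\sigma$ be the outer unit normal and the area element of the boundary of $\Phi_t(H)$. The first variation formula for volume, that is, the divergence theorem, gives
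\begin{equation}\label{eq:variation}
\frac{\ud}{\ud t}b(\gamma'(t),r)=\int_{\Phi_t(D)}\langle X,N\rangle\id\sigma+\int_{\Phi_t(\Sigma)}\langle X,N\rangle\id\sigma .
\end{equation}

\emph{The flat face.} The map $(t,\bx)\mapsto\Phi_t(\bx)$ takes $[0,l]\times D$ bijectively onto the tube, and the volume element in this parameterization is $|\langle X,N\rangle|\id\sigma\id t$. At $\bx=\mathbf 0$ we have $X=\gamma'(t)=-N$. Since $[0,l]$ is compact, $\langle X,N\rangle$ is negative on all of $[0,l]\times D$ if $r$ is small. Thus,
\begin{equation}\label{eq:flat}
\int_0^l\int_{\Phi_t(D)}\langle X,N\rangle\id\sigma\id t=-V_\gamma(r).
\end{equation}

\emph{The round face.} Fix $\bx\in\Sigma$ and write $E_t\bx=r\bv$. The geodesic $s\mapsto\Phi_t(s\bx)$, $s\in[0,1]$, has the same length $r$ for every $t$. Its endpoints move with velocities $\gamma'(t)$ and $X$, and its unit tangent vectors there are $\bv$ and, by the Gauss lemma, $N$. The first variation formula for length therefore gives $\langle X,N\rangle=\langle\gamma'(t),\bv\rangle$. The Gauss lemma also gives $\ud\sigma=r^{n-1}\theta(r\bv)\id\bv$, so
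\begin{equation}\label{eq:round}
\int_{\Phi_t(\Sigma)}\langle X,N\rangle\id\sigma=r^{n-1}\int_{S^+(\gamma'(t))}\langle\gamma'(t),\bv\rangle\,\theta(r\bv)\id\bv .
\end{equation}

Integrating \eqref{eq:variation} over $[0,l]$ and inserting \eqref{eq:flat} and \eqref{eq:round}, we get \eqref{eq:tube}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (ii) is a special case of (i).

\smallskip
(iii)$\Rightarrow$(i). If $\theta(\bv)=\underline\theta(\|\bv\|)$, then $b(\bu,r)$ does not depend on $\bu$, so the last two terms of \eqref{eq:tube} cancel. By \eqref{eq:projection}, what remains is
\begin{equation}\label{eq:harmonic_tube}
V_\gamma(r)=\omega_{n-1}r^{n-1}\underline\theta(r)\,l .
\end{equation}

\smallskip
(ii)$\Rightarrow$(iii). We show by induction that every $a_m$ is constant on $SM$, starting from $a_0=1$. Let $m\geq 1$, and suppose that $a_0,\dots,a_{m-1}$ are constant. Then \eqref{eq:Taylor} reads
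\begin{equation}\label{eq:induction}
\theta(r\bu)=P(r)+a_m(\bu)r^m+O(r^{m+1}),
\end{equation}
where the polynomial $P$ is independent of $\bu$. We substitute this expansion first into (B), and then into \eqref{eq:tube}.

In (B), the terms $P(r)$ cancel, and division by $r^m$ leaves $a_m(\bu)=a_m(-\gamma_{\bu}'(r))+O(r)$. Letting $r\to 0$, we find that $a_m(\bu)=a_m(-\bu)$, that is, $a_m$ is even.

In \eqref{eq:tube}, each of the two half-ball volumes equals
\[
\frac{n\omega_n}{2}\int_0^r\rho^{n-1}P(\rho)\id\rho+O(r^{n+m})
\]
by \eqref{eq:half_ball}, so their difference is $O(r^{n+m})$. Using \eqref{eq:projection} and the notation
\[
C_m(\bu)=\int_{S^+(\bu)}\langle\bu,\bv\rangle\, a_m(\bv)\id\bv,
\]
we obtain, for each fixed arc $\gamma$,
\begin{equation}\label{eq:expansion}
V_\gamma(r)=\omega_{n-1}r^{n-1}P(r)\,l+r^{n+m-1}\int_0^l C_m(\gamma'(t))\id t+O(r^{n+m}).
\end{equation}
If $\gamma$ is a geodesic arc, then $V_\gamma(r)=F(r)\,l$ for small $r$, and hence
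\begin{equation}\label{eq:limit}
\frac1l\int_0^l C_m(\gamma'(t))\id t=\lim_{r\to 0+}\frac{F(r)-\omega_{n-1}r^{n-1}P(r)}{r^{n+m-1}} .
\end{equation}
The right hand side is a number $c$ that does not involve $\gamma$. Taking $\gamma=\gamma_{\bu}|_{[0,l]}$ and letting $l\to 0$, we get $C_m(\bu)=c$ for all $\bu\in SM$. On the unit sphere of each tangent space, the function $a_m-c/\omega_{n-1}$ is even, and by \eqref{eq:projection} its cosine transform is $2(C_m-c)=0$. So $a_m\equiv c/\omega_{n-1}$ by (C), which finishes the induction.

In particular, $a_2$ is constant, so the metric is real analytic by (A) and (D). Then the exponential map is real analytic as well, and for each $\bu\in SM$, the squared Jacobian $r\mapsto\theta(r\bu)^2$ is real analytic on the interval on which $\gamma_{\bu}$ is defined. Any two of these functions have the same Taylor series at $0$, so they agree wherever both are defined. Therefore $\theta(r\bu)$ is independent of $\bu$, and $M$ is harmonic.
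\end{proof}

Equation \eqref{eq:harmonic_tube} recovers the volume formula of \cite[Corollary 1]{CH2}. The proof also shows that the theorem holds order by order.

\begin{corollary}
For each integer $k\geq 0$, the following conditions on $M$ are equivalent:
\begin{itemize}
\item[\emph{(i)}] there is a function $F$ such that $V_\gamma(r)=F(r)\,l+O(r^{n+k})$ for each arc $\gamma\colon[0,l]\to M$;
\item[\emph{(ii)}] there is a function $F$ such that this holds for each geodesic arc;
\item[\emph{(iii)}] the functions $a_0,\dots,a_k$ are constant.
\end{itemize}
\end{corollary}

\begin{proof}
Again (i) contains (ii). Under (iii), the expansion \eqref{eq:expansion} is valid with $m=k+1$, and it gives (i). An error $O(r^{n+k})$ in \eqref{eq:tube_property} does not affect \eqref{eq:limit} when $m\leq k$, so under (ii) the induction runs up to $m=k$ and gives (iii).
\end{proof}

\begin{rem}
The saving over \cite{CH2} is visible in \eqref{eq:expansion}. In our notation, Lemmas 1 and 3--6 of that paper serve to show that $b(\bu,r)$ is independent of $\bu$ up to an error $O(r^{n+m+1})$. For this, one has to prove in advance that the mean value of $a_m$ over the unit sphere of $T_pM$ is independent of $p$. However, $a_m$ is determined by the coefficient of $r^{n+m-1}$. The error $O(r^{n+m})$, which is immediate from \eqref{eq:induction}, is thus already small enough.
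\end{rem}

\end{document}
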